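# Chiral and Spin Orderings of the Three-Dimensional Isotropic Heisenberg Spin Glass in Fields up to Saturation: Rigorous Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\pm J$ Heisenberg spin glass on the simple cubic lattice in a uniform field $H$ is studied rigorously, both on its own and with an arbitrarily weak, isotropic, random power-law coupling between chiralities. For the unperturbed model, the local chirality is shown to survive as $T\to0$ for all $0<H<12J$ and to vanish at $12J$. Both ordering temperatures are at most $J\exp[-\exp(c(12-H/J)^{-3/2})]$ near this field. For the perturbed model, a finite-temperature chiral-glass transition is proved at every $0<H<12J$. In a range of fields just below $12J$, the chiral-glass state has exponentially decaying transverse spin-glass correlations, and $T_{\rm SG}<T_{\rm CG}$. Spin-chirality decoupling in a field therefore occurs arbitrarily close to the nearest-neighbor Hamiltonian.

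## I. INTRODUCTION

Heisenberg-like spin glasses (SG) show a transition-like anomaly that persists to high fields [1]. In mean-field theory it is identified with the Gabay–Toulouse line [2], on which the transverse spin components freeze. Kawamura's chirality scenario [3] explains it differently: the handedness of the noncoplanar spin structure freezes, while spin rotation symmetry stays unbroken. Such a state is called a chiral glass (CG).

Imagawa and Kawamura [4] tested this scenario by simulating the three-dimensional $\pm J$ model for $H\le5J$, mostly on sizes $L\le16$. They reported a CG transition that is robust against the field, with no transverse SG order just below it. Later simulations, mainly in zero field, reached $L=48$ without agreeing. Some find $T_{\rm SG}<T_{\rm CG}$ [5], while others are compatible with a single transition [6]. The same disagreement arises for power-law chains [7].

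Few exact results bear on the question. Decoupling is known for the frustrated $XY$ ladder [8], which orders only at $T=0$. Glassy order at $T>0$ has recently been proved for Ising spins with power-law couplings by Franz [9] and by Okuyama and Ohzeki [10]. These works do not treat chirality. The comparison in Ref. [9] also uses the gauge symmetry of Gaussian Ising models, which is not available here.

In the present paper we take the Hamiltonian of Ref. [4] and allow a random coupling of strength $\varepsilon\ge0$ between its chiralities. With $J=1$, we prove the following.

1. At $\varepsilon=0$, the low-temperature spin structure is noncoplanar throughout $0<H<12$. Both $T_{\rm CG}$ and $T_{\rm SG}$ vanish at least doubly exponentially as $H\to12$.
2. For every $0<H<12$ and every sufficiently small $\varepsilon>0$, one has $0<T_{\rm CG}<\infty$.
3. For every sufficiently small $\varepsilon>0$, there is an interval of fields in which $T_{\rm SG}\le\varepsilon^{7/4}<\varepsilon^{5/4}\le T_{\rm CG}$.

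We do not prove that $T_{\rm CG}>0$ at $\varepsilon=0$.

Section II introduces the model and two general estimates, and §III defines the physical quantities. The results for the chirality and for the spin are proved in §IV A and §IV B, and are combined into a phase diagram in §IV C. Section V contains a summary and discussion.

## II. THE MODEL AND THE METHOD

Unit vectors $S_i\in\mathbb R^3$ occupy a periodic simple cubic lattice of $N=L^3$ sites. The Hamiltonian of Ref. [4] is
$$\mathcal H_0=-\sum_{\langle ij\rangle}J_{ij}S_i\cdot S_j-H\sum_iS_i^z ,\tag{1}$$
with independent fair signs $J_{ij}$. We call a bond F if $J_{ij}=1$ and AF if $J_{ij}=-1$.

A *triple* $x$ consists of three consecutive sites on a lattice line. Each of the $3N$ triples has a chirality $\chi_x=S_{i+e}\cdot(S_i\times S_{i-e})$. We study
$$\mathcal H=\mathcal H_0-\sum_{x<y}K_{xy}\chi_x\chi_y .\tag{2}$$
The $K_{xy}$ are centered Gaussians, independent of each other and of the $J_{ij}$, with variances
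$$v_{xy}=\varepsilon^2(1+r_{xy})^{-a},\qquad 3<a<6 .$$
Here $r_{xy}$ is the maximum-norm distance between the centers of the triples. The added term is $O(3)$ invariant, and it may decay almost as fast as $r^{-3}$.

We write $\beta=1/T$, $\langle\cdots\rangle$ for the thermal average, and $[\cdots]$ for the disorder average. Positive constants $C,c$ depend only on $a$ and may change from line to line. We regard $K$ as a symmetric matrix with zero diagonal.

**Lemma 1.** *There is a diagonal matrix $D=(D_x)\ge0$, depending on $K$, such that $-D\le K\le D$ and $[D_x]\le C\varepsilon$. For every set $A$ of triples and every $\lambda\ge0$,*
$$\big[e^{\lambda\sum_{x\in A}D_x}\big]\le e^{C(\lambda\varepsilon+\lambda^2\varepsilon^2)|A|}.\tag{3}$$

*Proof.* Let $K^k$ contain the entries with $2^k\le1+r_{xy}<2^{k+1}$. Cut the lattice into boxes with sides between $2^{k+1}$ and $2^{k+2}$, using a single box if $L$ is smaller. Then $K^k$ couples each box to at most 27 boxes. Put $D_x=\sum_k\sum_{B'}\|K^k_{BB'}\|$, where $B$ is the box of level $k$ containing $x$. The inequality $2|u_B||u_{B'}|\le|u_B|^2+|u_{B'}|^2$ gives $\pm K\le D$.

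The mean norm of each Gaussian block is at most $C\varepsilon2^{k(3-a)/2}$, which is summable in $k$. As a function of the standardized couplings, $\sum_AD_x$ has squared Lipschitz constant at most
$$C\varepsilon^2\sum_k2^{-ka}\sum_B|A\cap B|^2\le C\varepsilon^2|A| .$$
Gaussian concentration gives (3). ∎

In particular, the perturbation changes the energy of any configuration by at most $\sum_xD_x$, which is $O(\varepsilon)$ per spin on average.

The second tool is a variant of Talagrand's positivity principle [11] that needs no mixed $p$-spin perturbation. Its proof uses the decorrelation interpolation familiar from disorder chaos [12]. We write $u_\pm=\max(\pm u,0)$.

**Lemma 2.** *Let $\mu$ be a probability measure on the unit ball of $\mathbb R^n$, and let $g$ be a centered Gaussian vector with covariance $bI$, $b\ge2$. If $X,Y$ are independent samples from the measure proportional to $e^{g\cdot X}\mu(dX)$, then*
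$$\mathbb E\langle(X\cdot Y)_-\rangle\le C(\log b)^{-1/2},$$
*with $C$ independent of $\mu$ and $n$.*

*Proof.* First let $X$ and $Y$ feel different fields $g$ and $g'$, and let $m,m'$ be their thermal means. Put $\Phi_\lambda(g,g')=\log\langle e^{-\lambda X\cdot Y}\rangle$, so that $|\Phi_\lambda|\le\lambda$. Let a bar denote the average with the extra weight $e^{-\lambda X\cdot Y}$. Then
$$\nabla_g\Phi=\bar X-m,\qquad\nabla_{g'}\Phi=\bar Y-m',\qquad\sum_i\partial_{g_i}\partial_{g_i'}\Phi=\overline{X\cdot Y}-\bar X\cdot\bar Y=:-\Delta .$$
We have $\Delta\ge0$. Indeed, take two independent weighted pairs and put $u=(X-X')\cdot(Y-Y')$. Exchanging $Y$ and $Y'$ reverses $u$ and multiplies the weight by $e^{\lambda u}$. Hence $-2\Delta=\bar u=\frac12\overline{u(1-e^{\lambda u})}\le0$.

Let $g,g'$ have variance $t\ge1$ and correlation $\rho$ in each coordinate. Gaussian interpolation gives
$$\partial_\rho\mathbb E\Phi=-t\,\mathbb E\Delta\le0,\qquad\tfrac12\partial_\rho\mathbb E\Phi^2=t\,\mathbb E(\nabla_g\Phi\cdot\nabla_{g'}\Phi-\Phi\Delta).$$
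Let ${\rm Av}$ denote $\mathbb E$ averaged over $0\le\rho\le1/2$. Integrating these identities gives
$${\rm Av}\,\Delta\le4\lambda/t,\qquad|{\rm Av}\,\nabla_g\Phi\cdot\nabla_{g'}\Phi|\le5\lambda^2/t .$$
Integration by parts in $g'$ at fixed $g$ gives $|{\rm Av}\,m\cdot\nabla_{g'}\Phi|\le2\lambda/\sqrt t$, and likewise with the roles exchanged. Conditioning on the common part of $g$ and $g'$ shows that $\mathbb E\,m\cdot m'\ge0$. Since
$$\partial_\lambda\Phi=\Delta-(m+\nabla_g\Phi)\cdot(m'+\nabla_{g'}\Phi),$$
we obtain ${\rm Av}\,\partial_\lambda\Phi\le13\lambda/\sqrt t$ for $\lambda\le\sqrt t$. Integrate in $\lambda$ and use the monotonicity in $\rho$. For $V_\lambda(g)=\Phi_\lambda(g,g)/\lambda$ and any $\mu$, this gives
$$\mathbb EV_\lambda\le7\lambda/\sqrt t\qquad(\lambda\le\sqrt t).\tag{4}$$

Now let $g$ have variance $b$, which we may assume large, and put $M=\lfloor\sqrt{\log b}\rfloor$. The function $V_\lambda$ lies in $[-1,1]$, increases with $\lambda$, and is $4/\lambda$-Lipschitz in $g$. Hence for some $\lambda\in\{M^2,M^4,\dots,M^{2M}\}$ and $\lambda'=M^2\lambda$ we have $\mathbb E(V_{\lambda'}-V_\lambda)\le2/M$.

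Split $g=g_0+g_1$ into independent parts, where $g_1$ has variance $t=M^2\lambda^2\le b$. Let $\mathbb E_1$ be the average over $g_1$. Absorbing $g_0$ into $\mu$, Eq. (4) gives $\mathbb E_1V_\lambda\le7/M$ for every $g_0$. The Gaussian Poincaré inequality gives $\mathbb E|V_{\lambda'}-\mathbb E_1V_{\lambda'}|\le4/M$. Thus $\mathbb E(V_{\lambda'})_+\le13/M$. Finally,
$$\langle(X\cdot Y)_-\rangle\le\frac1{\lambda'}\log\big(1+e^{\lambda'V_{\lambda'}}\big)\le(V_{\lambda'})_++\frac1{\lambda'} .\qquad∎$$

## III. PHYSICAL QUANTITIES

### A. Chirality-related quantities

We use the definitions of Ref. [4]. The local chirality amplitude and the CG order parameter are
$$\bar\chi^2=\frac1{3N}\sum_x[\langle\chi_x^2\rangle],\qquad q_\chi^{(2)}=\frac1{(3N)^2}\sum_{x,y}[\langle\chi_x\chi_y\rangle^2].\tag{5}$$
The latter is the mean square of the chiral overlap of two replicas. We define $T_{\rm CG}$ as the supremum of the temperatures at which $\limsup_{L}q_\chi^{(2)}>0$, and as zero if there are none.

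### B. Spin-related quantities

With $\psi_i=(S_i^x,S_i^y)$, the transverse SG order parameter of Ref. [4] is
$$q_{\rm T}^{(2)}=\frac1{N^2}\sum_{i,j}[\langle\psi_i\cdot\psi_j\rangle^2].\tag{6}$$
It defines $T_{\rm SG}$ in the same way. The corresponding susceptibilities are $3Nq_\chi^{(2)}$ and $Nq^{(2)}_{\rm T}$.

## IV. RESULTS

### A. Chirality-related quantities

For $0<H<12$, put $h=H/12$ and $\kappa=\min(h,1-h)\le1/2$.

**Theorem 1.** *There is $A=A(a)$ such that, with $\omega=\exp(-\kappa^{-A})$, the following hold for all $0<H<12$ and $0\le\varepsilon\le\omega$.*

*(a) If $0<T\le\omega$, then $\liminf_L\bar\chi^2\ge\omega$.*

*(b) If $0<T\le\omega\varepsilon$, then $\liminf_Lq_\chi^{(2)}\ge\omega$.*

We first find a pattern of bonds that forces chirality. It consists of ferromagnetic membranes in an antiferromagnet. Their rims bind half-vortices, in the spirit of Villain's frustration mechanism [13].

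**Lemma 3.** *There are an integer $w\le\kappa^{-C}$ and a choice of bonds in a cube of side $\ell_0=6w^2$ with the following property. If $|\chi_x|<\eta:=w^{-2}$ for every triple in the cube, then $\mathcal H_0$ can be lowered by at least 1 by changing only the spins in the cube.*

*Proof.* The letter $P$ denotes fixed powers of $1/\kappa$ that do not depend on $w$. We take $w$ to be a sufficiently large power of $1/\kappa$.

*Step 1: bond energies.* Up to a constant, $\mathcal H_0=\sum e_{ij}$, where
$$e_{ij}=-J_{ij}S_i\cdot S_j-2h(S_i^z+S_j^z)+1+2h^2,\qquad|e_{ij}|\le8 .$$
On an AF bond, $e_{ij}=\frac12|S_i+S_j-2h\hat z|^2\ge0$. It vanishes exactly when $S_i^z=S_j^z=h$ and $\psi_j=-\psi_i$. In that case $|\psi_i|=\sqrt{1-h^2}\ge\kappa$ and $|S_i\times S_j|\ge2\kappa^2$.

Since $(S_i-S_j)\cdot(S_i+S_j)=0$, any AF bond satisfies $|S_i^z-h|\le\sqrt{2e_{ij}}/h$. Hence its two spins are within $P\sqrt{e_{ij}}$ of a zero-energy pair. We let $\alpha_{ij}$ be the angle between $\psi_i$ and $J_{ij}\psi_j$.

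*Step 2: a ladder.* Consider an infinite two-leg ladder with rungs labeled by $k\in\mathbb Z$. The two leg bonds between rungs 0 and 1 are F, and all other bonds are AF. Put
$$\mathcal L=\sum_{\rm rungs}e_{ij}+\tfrac14\sum_{\rm legs}e_{ij}.$$
A configuration is *admissible* if only finitely many terms are nonzero. Let $\sigma\in[-4,4]$ be the infimum of $\mathcal L$ over admissible configurations. Let $\mathcal L_w$ be the energy of the portion $-w<k\le w$.

The ladder is unfrustrated. We can therefore *flatten* any configuration, rotating each spin about $\hat z$ so that all $\alpha_{ij}$ vanish. This lowers each $e_{ij}$ by $|\psi_i||\psi_j|(1-\cos\alpha_{ij})$. We need three facts.

- **(L1)** Always $\mathcal L_w\ge\sigma-P/w$. If $\mathcal L_w\le\sigma+\tau$ with $P/w\le\tau\le1$, the configuration has an admissible extension with $\mathcal L\le\sigma+P\tau$.
- **(L2)** Some flat configuration has $\mathcal L\le\sigma+P/w$, with zero energy on the end rungs of $\mathcal L_w$ and beyond.
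- **(L3)** If an admissible configuration has $\mathcal L\le\sigma+\tau$ with $\tau\le c\kappa^4$, then $|\psi_i|\ge c\kappa^2$ and $\alpha_{ij}\le P\sqrt\tau$ everywhere.

By Step 1, a ladder cut at a rung of energy $e$ can be continued with zero-energy rungs at a cost of at most $Pe$. If $\mathcal L_w\le5$, its AF terms add up to at most 9, so each side has a rung of energy at most $9/w$. Cutting at these rungs shows that the retained part has energy at least $\sigma-P/w$. This is the first claim of (L1).

Under the hypothesis of the second claim, the discarded terms add up to at most $2\tau$. So the end rungs have energy at most $2\tau$, and we continue from them. For (L2), cut and continue a near-minimizer in the same way, using interior rungs, and flatten it.

For (L3), flatten first. Then $\mathcal L$ depends on $S_i$ through a term $-b_i\cdot S_i$, where $|b_i|\le C$. The transverse part of $b_i$ has length at least $|\psi_j|/4$ for every neighbor $j$. Near-minimality gives
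$$\big|b_i-|b_i|S_i\big|^2=2|b_i|(|b_i|-b_i\cdot S_i)\le C\tau ,$$
and hence $|\psi_j|\le C(|\psi_i|+\sqrt\tau)$.

Put $s=|\psi_i|+\sqrt\tau$. On five consecutive rungs, starting at $i$ and leading away from the F bonds, all spins are within $Cs$ of $\pm\hat z$. Two of these rungs are in the same one of the four possible states. Delete the rungs after the first of the two, up to and including the second, and rejoin the ladder. Each deleted rung had energy at least $2\kappa^2-Cs$, and rejoining costs at most $Cs$. Thus $2\kappa^2-Cs\le\tau$, which gives $|\psi_i|\ge c\kappa^2$. The bound on $\alpha_{ij}$ follows because flattening gains at most $\tau$.

*Step 3: the pattern and a trial state.* A *cell* is the box $(-3w,3w]^3$. The vertical bonds between heights 0 and 1 above the square $Q=[1,w]^2$ are F, and all others are AF. The cube consists of $w^3$ cells joined by AF bonds.

The prism $\Pi=Q\times(-w,w]$ contains $n_w=2w(w-1)$ ladders, one for each pair of adjacent columns. Its energy is $\sum\mathcal L_w$, plus leftover fractions of the leg energies of its $O(w)$ boundary columns.

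Assign $S^z$ and $|\psi|$ in $\Pi$ by placing the two legs of the ladder (L2) on the columns in checkerboard fashion. Put $S^z=h$ elsewhere. Give $\psi_i$ the azimuth $\pi(i_1+i_2+i_3+g_i)$, where
$$g_i=(1-|i_3|/d)_+$$
if $i_3\le0$ and the column of $i$ lies in $Q$ at distance $d\ge1$ from its complement. Put $g_i=0$ otherwise.

The F bonds are then aligned, as in the ladder. The twist costs at most $\frac{\pi^2}2(g_i-g_j)^2$ on each AF bond. This is $C/d$ per column, or $Cw\log w$ in total. Apart from the twist, the bonds leaving $\Pi$ cost at most $Pw$ by Step 1. So each cell has energy at most
$$n_w\sigma+Pw\log w ,\tag{7}$$
and the bonds between cells have zero energy. Inserting this state changes the bonds leaving the cube by at most $Cw^4$, which is $Cw$ per cell.

*Step 4: a loop of low energy.* Suppose that all $|\chi_x|<\eta$ in the cube, but that the insertion gains less than 1. Then some cell of the original configuration obeys (7), with a larger $P$.

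In that cell, consider the quantities $\mathcal L_w-\sigma+P/w$ for all ladders, together with the energies of all bonds not inside $\Pi$. They are nonnegative, and their sum is at most $Pw\log w$.

In each plane $i_2\in[1,w]$, take the $w$ nested rectangular loops bounding
$$[w+1-t,\,w+t]\times[1-w-t,\,w+t],\qquad1\le t\le w .$$
These $w^2$ loops are disjoint. Each contains one column of $\Pi$ and exactly one F bond. Assign to each loop a ladder containing its column. Each ladder is used at most twice.

For some loop, the excess of its ladder and the energy of its bonds outside $\Pi$ are therefore at most $\tau=P(\log w)/w$. By (L1), (L3) and Step 1, along this loop all $\psi_i$ are nonzero and all $\alpha_{ij}\le\alpha:=P\sqrt\tau$. The AF energies on the loop add up to at most $C$.

*Step 5: contradiction.* By Step 1, all but $P$ bonds of the loop are AF and satisfy $|S_i\times S_j|\ge\kappa^2$. The exceptions and the four corners cut the loop into at most $P$ straight runs, each of length at most $4w$.

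On a run, put $N_k=S_k\times S_{k+1}$. Then $|N_{k-1}\times N_k|=|\chi_k|<\eta$, so the line spanned by $N_k$ turns by at most $Pw\eta$ along the run. This line is within an angle $P\alpha$ of the horizontal line perpendicular to $\psi_k$. Indeed, rotating $S_{k+1}$ about $\hat z$ by at most $\alpha$ puts it in the plane of $\hat z$ and $S_k$. So the azimuth of $\psi$ modulo $\pi$ varies by at most $P(\alpha+w\eta)$ along the run.

Now give the angles $\alpha_{ij}$ their signs along the loop. Their partial sums on a run move in steps of at most $\alpha$ and stay within $P(\alpha+w\eta)$ of $\pi\mathbb Z$. They therefore stay that close to zero. Summing over the runs and the exceptional bonds, the total around the loop is at most $P(\alpha+w\eta)$ in modulus.

But the loop has an odd number of AF bonds, so this total equals $\pi$ modulo $2\pi$. This is impossible when $w$ is a large enough power of $1/\kappa$. ∎

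*Proof of Theorem 1(a).* In the Gibbs variational principle, use the uniform measure on caps of radius $\sqrt T$ around a ground state of $\mathcal H_0$. With Lemma 1, this gives for $T\le1$
$$[\langle\mathcal H_0\rangle-\min\mathcal H_0]\le C(\varepsilon+\sqrt T)N.\tag{8}$$

Call a cube of side $\ell_0$ *active* if it carries the pattern of Lemma 3. Disjoint cubes are active independently, with probability $p\in[2^{-3\ell_0^3},2^{-\ell_0^3}]$.

Lemma 3 can be applied successively to disjoint cubes. So the number of active cubes in which all $|\chi_x|<\eta$ is at most $\mathcal H_0-\min\mathcal H_0$. By (8) and translation invariance, if $A$ and $L$ are large, then
$$\Pr\Big(\max_{x\ {\rm in\ the\ cube}}|\chi_x|\ge\eta\ \Big|\ \text{active}\Big)\ge\tfrac12 ,\tag{9}$$
where the probability includes both disorder and spins. Hence $\bar\chi^2\ge p\eta^2/(12\ell_0^3)\ge\omega$. ∎

*Proof of Theorem 1(b).* We follow the modulus of the overlap through increasing scales. This bookkeeping was used for hierarchical Ising models by Pei, as described in Ref. [9].

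Tile the lattice with cubes of side $\ell_0$, ignoring any remainder. For a union $B$ of tiles with $|B|$ sites, let $n_B$ be the number of triples inside its active tiles. For two replicas, let
$$Y_B=\frac1{p|B|}\sum_x\chi_x^{(1)}\chi_x^{(2)},$$
where the sum runs over those $n_B$ triples. For any real numbers $y_1,\dots,y_M$,
$$\frac1M\sum_j|y_j|-\Big|\frac1M\sum_jy_j\Big|\le2\Big(\frac1{M^2}\sum_{j<k}(y_jy_k)_-\Big)^{1/2}.\tag{10}$$
Indeed, the left side is twice the smaller of the mean positive part and the mean negative part.

Put $G=\beta\varepsilon p$. Given that a tile is active, Eq. (9) and the Cauchy–Schwarz inequality show that $\sum_x\langle|\chi_x|\rangle^2$ has mean at least $\eta^2/(12\ell_0^3)$. For each pair of triples in the tile, apply Lemma 2 to $X=\chi_x\chi_y$, conditionally on all couplings except $K_{xy}$. Here $b\ge\beta^2\varepsilon^2(2\ell_0)^{-a}\ge G^2$. By (10),
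$$[\langle|Y_{\rm tile}|\rangle]\ge\nu-C(\log G)^{-1/4},\qquad\nu=\frac{\eta^2}{12\ell_0^6}.\tag{11}$$

Next define $\ell_{k+1}=\ell_k\lceil\ell_k^\gamma\rceil$, with $\gamma=(6-a)/(2a)$. Let $B,B'$ be disjoint cubes of side $\ell_k$ inside a cube of side at most $\ell_{k+1}$. Every coupling between them contains an independent Gaussian component of variance $v=\varepsilon^2(2\ell_{k+1})^{-a}$. Put
$$b_k=\beta^2v\,(p\ell_k^3)^2\ge cG^2\ell_k^{3-a/2}.$$

If $n_Bn_{B'}\le(p\ell_k^3)^2b_k^{-1/2}$, then $|Y_BY_{B'}|\le b_k^{-1/2}$. Otherwise, apply Lemma 2 to the vector with components $\chi_x\chi_y/\sqrt{n_Bn_{B'}}$, where $x$ and $y$ run over the counted triples of $B$ and $B'$. We condition on all disorder except the components just extracted, and $b=\beta^2vn_Bn_{B'}\ge b_k^{1/2}$. Since $[n_Bn_{B'}]\le9(p\ell_k^3)^2$, the two cases together give
$$[\langle(Y_BY_{B'})_-\rangle]\le C(\log b_k)^{-1/2}.$$

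By (10), merging cubes of side $\ell_k$ lowers $[\langle|Y|\rangle]$ by at most $C(\log b_k)^{-1/4}$. For large $G$ we have $\log b_k\ge c\{\log G+(1+\gamma)^k\}$. The losses at all scales therefore add up to at most $C(\log G)^{-1/8}$.

The hypothesis gives $G\ge p/\omega$, so for large $A$ the total loss, including that in (11), is at most $\nu/2$. Take the largest $k$ with $\ell_k\le L$, and finish by merging $\lfloor L/\ell_k\rfloor^3$ cubes of that side. We obtain a set $B$ with $|B|\ge N/8$ and $[\langle|Y_B|\rangle]\ge\nu/2$. All terms in (5) are nonnegative, so
$$q_\chi^{(2)}\ge\Big(\frac{p|B|}{3N}\Big)^2[\langle Y_B^2\rangle]\ge\Big(\frac{p\nu}{48}\Big)^2\ge\omega .\qquad∎$$

### B. Spin-related quantities

We first treat high temperatures, by a variant of the recursion used for Ising spins in Ref. [9].

**Lemma 4.** *There is $T_1=T_1(a)$ such that both susceptibilities are bounded uniformly in $L$ when $T\ge T_1$, $0\le H\le12$ and $\varepsilon\le1$.*

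*Proof.* Fix the $J_{ij}$. Consider all models obtained from (2) by multiplying its terms by deterministic factors in $[0,1]$. Let $O$ run over the observables $\chi_x$ and $S_j^y$. All of them are odd under the symmetry $S^y\to-S^y$.

Let $a_n$ be the supremum of $[\sum_O\langle FO\rangle^2]^{1/2}$ over these models and over deterministic functions $F$ of at most $n$ spins with $|F|\le1$. Then $a_0=0$ and $a_n\le2\sqrt N$.

Choose a spin on which $F$ depends, and switch off all terms containing it. This spin can then be integrated out. At most ten observables $O$ contain it, so the norm is now at most $a_{n-1}+7$.

Switch the terms on again, the bond and field terms linearly and the $K_{xy}$ as Brownian motions. The first and second derivatives of $(\langle FO\rangle)_O$ in one coupling have norms at most $2\beta a_{n+6}$ and $6\beta^2a_{n+6}$. The variances involved add up to at most $C\varepsilon^2$. Itô's formula thus gives, for $\beta\le1$,
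$$a_n\le a_{n-1}+7+C\beta a_{n+6}.$$
For small $\beta$ this implies $\sup_n2^{-n}a_n\le14$. Now take $F=\chi_x$ or $F=S_i^y$, and use $\langle\psi_i\cdot\psi_j\rangle=2\langle S_i^yS_j^y\rangle$. ∎

The next result reaches temperatures at which the chirality is ordered.

**Theorem 2.** *There are $\theta_0,c_0>0$ with the following property. Let $0<\theta\le\theta_0$, $12-\theta\le H\le12$, $0\le\varepsilon\le\theta^6$, and*
$$\max\big\{\varepsilon^2\theta^{-3},\ \exp(-e^{c_0\theta^{-3/2}})\big\}\le T\le T_1 .\tag{12}$$
*Then $[\langle\psi_i\cdot\psi_j\rangle^2]$ decays exponentially in the distance, uniformly in $L$. If $\varepsilon=0$, so does $[\langle\chi_x\chi_y\rangle^2]$.*

*Proof.* We choose a small $\theta_1$ first, and then $\theta_0\le\theta_1$. If $\theta<T\le\theta_1$, the other hypotheses remain true with $\theta$ replaced by $T$. It therefore suffices to treat two cases:

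- **(I)** $T\le\theta\le\theta_1$;
- **(II)** $\theta_1\le T\le T_1$ and $\theta\le\theta_0$.

Below, $\delta$ denotes a quantity that can be made as small as we wish by these choices.

*Step 1: removal of the long-range term.* Given the spins, define an auxiliary field $f=(K+D)\chi+\zeta$, where $\zeta$ is centered Gaussian with covariance $T(K+D)\ge0$. By the Hubbard–Stratonovich identity, the spins given $f$ have the Gibbs law of
$$\mathcal H_f=\mathcal H_0-\sum_xf_x\chi_x+\tfrac12\sum_xD_x\chi_x^2 .$$
This Hamiltonian has range 2 and is invariant under rotations about $\hat z$. It suffices to bound the mean of $|\langle\psi_i\cdot\psi_j\rangle_f|$ over $J$, $K$ and $f$.

We claim that, for every set $A$ of triples,
$$\Pr\big(|f_x|+D_x>\theta\ \text{for all }x\in A\big)\le\big(Ce^{-c/\theta^2}\big)^{|A|}.\tag{13}$$
For $\varepsilon=0$ there is nothing to prove. Otherwise note that $|f_x|+D_x\le2D_x+|(K\chi)_x|+|\zeta_x|$, and fix signs $s_x$ on $A$, with $s_x=0$ elsewhere.

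Write $Z=\sum_xs_x(K\chi)_x=\sum_{x<y}K_{xy}c_{xy}$, where $c_{xy}=s_x\chi_y+s_y\chi_x$. At fixed spins, shift $K_{xy}$ by $\lambda v_{xy}c_{xy}$. The Gaussian weight produces the factor $\exp(\frac12\lambda^2\sum v_{xy}c_{xy}^2)$. The Gibbs density changes by a factor of at most $\exp(2\beta\lambda\sum v_{xy}|c_{xy}|)$. Hence
$$[\langle e^{\lambda Z}\rangle]\le e^{C(\lambda^2+\lambda\beta)\varepsilon^2|A|}.$$
Since $K+D\le2D$, the conditional mean of $\exp(\lambda\sum s_x\zeta_x)$ is at most $\exp(\lambda^2T\sum_AD_x)$.

Take $\lambda=\theta^{-3}$. By (3) and the hypotheses, the exponential moments of all three contributions are at most $e^{C|A|}$. On the event in (13), one contribution exceeds $\theta/3$ on at least a third of $A$. Markov's inequality and a union bound over subsets and signs prove (13).

*Step 2: good blocks.* Put $R=\lceil\theta^{-1}\log(3+\beta)\rceil$ and $r=\lfloor c_1\theta^{-1/2}\rfloor$, with $c_1$ a small constant. Cut the lattice into *blocks* with sides between $R$ and $2R$. Cut these into *small boxes* with sides between $r$ and $2r$.

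Let $\Omega$ be the union of a block $B$ and its 26 neighbors. Call $B$ *good* if

- at least a quarter of the bonds of every small box in $\Omega$ are F, and
- $|f_x|+D_x\le\theta$ for every triple meeting $\Omega$.

A small box fails the first condition with probability at most $e^{-cr^3}$. Together with (13), this shows that $n$ blocks at mutual block distance at least 4 are all bad with probability at most
$$\big(CR^3e^{-c\theta^{-3/2}}\big)^{n/2}\le\delta^n .\tag{14}$$
The last inequality uses (12), with $c_0$ small.

In the next two steps we prove the following local statement.

> **(M)** Let $B$ be good and $B\subset W\subset\Omega$. Take two boundary conditions outside $W$ that agree on $\Omega\setminus W$. Then the two laws of the spins in $B$ differ by at most $\delta$ in total variation.

*Step 3: proof of (M) in case (I).* The field $H\hat z+\sum_jJ_{ij}S_j$ has length at least $6-\theta$ and makes an angle of at most $31^\circ$ with $\hat z$. The remaining terms containing $S_i$ are $O(\theta)$. Hence $S_i^z<1/2$ has probability at most $Ce^{-c\beta}$. We may condition on $S_i^z\ge1/2$ throughout $W$, at a cost $CR^3e^{-c\beta}\le\delta$.

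Use the $\psi_i$ as coordinates, each in a disc. The function $n_i=1-S_i^z=1-\sqrt{1-|\psi_i|^2}$ has Hessian between $I$ and $8I$. Write $-HS_i^z=12n_i-(12-H)n_i-H$, and give $2n_i$ to each of the six bonds at $i$. Up to constants, the bond energies become
$$\begin{aligned}\text{AF}:&\quad\tfrac12|\psi_i+\psi_j|^2+\tfrac12(n_i+n_j)^2,\\ \text{F}:&\quad\tfrac12|\psi_i-\psi_j|^2+\big\{\tfrac12(n_i-n_j)^2+n_i+n_j\big\}+n_i+n_j .\end{aligned}\tag{15}$$
The expression in braces is convex and increasing in $(n_i,n_j)\in[0,\frac12]^2$, so it is convex in the $\psi$'s. A bond to a fixed spin $S_j$ outside $W$ contributes a linear term plus $(2+J_{ij}S_j^z)n_i$.

Let $U$ be the total energy, including the Jacobian term $T\sum_i\log S_i^z$. The Jacobian, the terms in $f$ and $D$, and the term $(12-H)\sum_in_i$ all have Hessians of norm $O(\theta)$. For a variation $\xi$, put $u_i=|\xi_i|$ in $W$ and $u_i=0$ elsewhere. Then
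$$\xi\cdot U''\xi\ge\tfrac12\sum_{\langle ij\rangle}(u_i-u_j)^2+\tfrac12\sum_{\rm F}(u_i^2+u_j^2)-C\theta|\xi|^2 .$$

In each small box, a positive fraction of the sites touch F bonds. The discrete Poincaré inequality, applied box by box as in the theory of Lifshitz tails [14], bounds the first two terms below by $cr^{-2}|\xi|^2$. For small $c_1$ we conclude that $U''\ge\theta$.

For each boundary condition, run the Langevin diffusion $d\psi=-\nabla U\,dt+\sqrt{2T}\,d\mathsf B$ with normal reflection in the product of discs. This process is well defined on a convex domain [15], and the conditioned Gibbs measure is stationary for it. Start both processes in their stationary laws, drive them with the same Brownian motion, and let $\xi$ be their difference.

The difference of the drifts is $-\mathsf A\xi-s$. Here $\mathsf A\ge\theta$ is an averaged Hessian, with range 2 and bounded entries. The vector $s$ has bounded entries and is supported within distance 2 of the complement of $\Omega$. Reflection can only decrease each $|\xi_i|$, because the discs are convex.

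Introduce weights $y_i=\exp\{-c\sqrt\theta\,{\rm dist}(i,B)\}$. For small $c$,
$$(y^2\xi)\cdot\mathsf A\xi=(y\xi)\cdot\mathsf A(y\xi)+\tfrac12\sum_{i,j}(y_i-y_j)^2\,\xi_i\cdot\mathsf A_{ij}\xi_j\ge\tfrac\theta2|y\xi|^2 .$$
It follows that
$$\limsup_{t\to\infty}|y\xi|\le\frac2\theta\sup|ys|\le CR\theta^{-1}e^{-c\sqrt\theta R}.$$
This gives a coupling in which the spins adjoining $B$ are close. Changing those spins changes the conditional law in $B$ by at most $C\beta\sum_j|\xi_j|$ in total variation. The total is at most $C\beta R^3\theta^{-1}e^{-c\sqrt\theta R}$. This is at most $\delta$, because $R\ge\theta^{-1}\log\beta$ and $\beta\ge1/\theta$.

*Step 4: proof of (M) in case (II).* Constants in this step may depend on $\theta_1$. We use Dobrushin's comparison theorem [16] in the following form. Suppose that the Wasserstein influence coefficients of the single-site conditional laws have finite range and row sums at most $1-c$. Then a change of boundary condition at distance $R$ from $B$ changes the mean of a function of the spins near $B$ by at most $Ce^{-c'R}$ times the sum of its single-site Lipschitz constants.

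First set $H=12$ and $f=D=0$. A single spin then has density proportional to $e^{kt}$, where $t=S\cdot\hat b$, $k=\beta|b|$ and $6\le|b|\le18$. We show that, for a unit vector $u$ and a function $F$ that is 1-Lipschitz on the sphere,
$$k\,|{\rm Cov}(F,u\cdot S)|\le\vartheta(k)<1,\tag{16}$$
with $\vartheta$ continuous. It suffices to find a tangent field $V$ with $k\,{\rm Cov}(F,u\cdot S)=\langle V\cdot\nabla F\rangle$ and $\langle|V|^2\rangle<1$.

For $u\perp\hat b$, take $V=n\times S$, where $n$ is the suitably oriented unit normal to $u$ and $\hat b$. Then $\langle|V|^2\rangle=1-\langle(n\cdot S)^2\rangle<1$.

For $u=\hat b$, take $V=\phi(t)\nabla t/(1-t^2)$, where
$$\phi(t)=k\int_t^1(s-\langle t\rangle)e^{k(s-t)}ds=\coth k-t-(\coth k-1)e^{k(1-t)} .$$
Since $0\le\phi\le1-t$,
$$\langle|V|^2\rangle\le\Big\langle\frac\phi{1+t}\Big\rangle=k\,{\rm Cov}\big(t,\log(1+t)\big)<1 .$$
The last inequality uses two variance bounds. First, ${\rm Var}\,t=k^{-2}-\sinh^{-2}k<k^{-2}$. Second, $\log\frac2{1+t}$ has hazard rate at least 1, so it is a 1-Lipschitz function of a standard exponential variable and has variance at most 1.

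The two fields are orthogonal in $L^2$ by azimuthal symmetry, which proves (16) for all $u$.

By (16), each of the six neighbors has influence at most $\vartheta(k)/|b|$. The row sums are therefore at most $\max\vartheta<1$, since $k$ ranges over a compact set. Restoring $H$, $f$ and $D$ changes them by $O(\theta)$. Apply the comparison theorem to the conditional probability of an event in $B$ given the other spins. The total variation distance is at most $CR^3e^{-c'R}\le\delta$.

*Step 5: disagreement percolation.* We use a block form of the method of Ref. [17]. Fix $J$, $K$ and $f$. Let $B_0$ be the block containing $j$. Condition on a configuration in $B_0$, and in a second copy on its rotation by $\pi$ about $\hat z$. The two conditional means of $\psi_i$ are opposite. So any bound on the probability that the copies disagree at $i$, uniform in the configuration, also bounds $|\langle\psi_i\cdot\psi_j\rangle_f|$.

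Color the blocks with $1,\dots,27$ so that touching blocks have different colors. Starting from $B_0$, reveal blocks one at a time, each from an optimal coupling of its two conditional laws. Whenever a disagreeing block has an unrevealed neighbor, reveal that neighbor. Before revealing any block, first reveal its unrevealed neighbors of lower color, recursively. When this procedure stops, the remaining region has identical boundary conditions in the two copies, and we fill it identically.

Say that a good block *fails* if it disagrees although all its previously revealed neighbors agree. By (M), this has conditional probability at most $\delta$. Call $B_0$, the bad blocks and the failures *sources*.

When a block is revealed, its revealed neighbors other than $B_0$ have lower colors. So every disagreeing block is within block distance 27 of a source revealed no later. Every revealed block other than $B_0$ is within distance 27 of an earlier disagreeing block. Hence, if the block of $i$ is revealed, a chain of distinct sources leads from $B_0$ to within distance 54 of it, in steps of at most 54.

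There are at most $C^n$ chains of $n$ steps. In each chain, either half of the blocks are failures, or half are bad, and a fixed fraction of the bad ones are at mutual distance at least 4. By (14), the averaged probability that such a chain exists is at most $(C\delta^c)^n$. Since $n\ge c\,{\rm dist}(i,j)/R$, the decay follows for small $\delta$.

For $\varepsilon=0$, the reflection $S^y\to-S^y$ is also a symmetry of $\mathcal H_f=\mathcal H_0$. Use it in place of the rotation, starting from the blocks that meet the triple $y$. This proves the statement for the chirality. ∎

### C. Phase diagram

**Theorem 3.**

*(i) Let $\varepsilon=0$. Then $\liminf_{T\to0}\liminf_L\bar\chi>0$ for $0<H<12$, whereas $\bar\chi\to0$ as $T\to0$ for $H\ge12$. For $0<12-H\le\theta_0$,*
$$T_{\rm CG},\ T_{\rm SG}\le\exp\big(-e^{c_0(12-H)^{-3/2}}\big),$$
*and both temperatures vanish at $H=12$.*

*(ii) For $0<H<12$ and $0<\varepsilon\le\omega$, one has $\omega\varepsilon\le T_{\rm CG}\le T_1$.*

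*(iii) For all sufficiently small $\varepsilon>0$ and all fields with*
$$\Big(\log\frac1\varepsilon\Big)^{-1/(2A)}\le12-H\le\Big(\log\log\frac1\varepsilon\Big)^{-1},\tag{17}$$
*one has*
$$T_{\rm SG}\le\varepsilon^{7/4}<\varepsilon^{5/4}\le T_{\rm CG}\le T_1 .$$
*For $\varepsilon^{7/4}\le T\le\varepsilon^{5/4}$, the chirality has glassy long-range order while the transverse SG correlations decay exponentially.*

*Proof.* Parts (i) and (ii) follow from Theorems 1 and 2 and Lemma 4, except for the statement about $\bar\chi$ at $H\ge12$. For that statement, note that the identities (15) hold on the whole sphere. They give $\sum_in_i^2\le C(\mathcal H_0-\min\mathcal H_0)$. The bound (8) holds with a constant depending on $H$, so the spins polarize as $T\to0$, uniformly in $L$.

For (iii), the first inequality in (17) gives
$$\omega\ge\exp\big(-12^A\sqrt{\log(1/\varepsilon)}\big)\ge\varepsilon^{1/4}.$$
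So Theorem 1(b) applies for $T\le\varepsilon^{5/4}$. With $\theta=(\log\log(1/\varepsilon))^{-1}$, the left side of (12) is less than $\varepsilon^{7/4}$. Theorem 2 and Lemma 4 then exclude transverse order for all $T\ge\varepsilon^{7/4}$. ∎

## V. SUMMARY AND DISCUSSION

Imagawa and Kawamura inferred from finite lattices that CG order survives in a field without transverse SG order. We have proved that such a phase exists in the thermodynamic limit for arbitrarily weak isotropic perturbations of their Hamiltonian. The lattice is the simple cubic one, and all couplings are independent and symmetrically distributed. The CG order itself extends to every nonzero field below saturation. Its lower bound $\omega$ does not depend on $\varepsilon$, although the temperature range does.

For the unperturbed model, we have located the field at which the low-temperature chirality disappears. It is $12J$, well above the range $H\le5J$ explored in Ref. [4]. Any part of the transition line close to this field lies at doubly exponentially low temperatures.

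The mechanism of the decoupling can be read from the proofs. Near saturation, chirality is forced inside rare antiferromagnetic regions. Exchange between these regions must pass through a nearly polarized background and decays exponentially. The coupling between their chiralities decays only as a power, and it does not constrain their relative rotation. Chirality carries an orbital moment in several magnets, and couplings between chiralities have been discussed on that basis [18]. We do not claim that any material has the particular form (2).

The results have clear limits. The proof of CG order needs $\varepsilon>0$, so it does not settle the numerical controversy about the nearest-neighbor model. Decoupling is proved only in the window (17), and the constants are far too crude for comparison with simulations or experiments. We have not addressed the one-step-like replica-symmetry breaking or the critical exponents reported in Ref. [4], nor whether $T_{\rm SG}$ is positive.
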